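# The optimal sample complexity of stochastic nonlinear programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many samples are needed to find an approximate first-order point of a smooth nonconvex problem whose objective and constraints are both observed with noise. Let $\epsilon$ be the stationarity tolerance, $\delta\ge\epsilon^2/L$ the feasibility tolerance, $L$ the smoothness constant and $\Delta$ the initial gap. Let $\sigma_0$ and $\sigma_1$ be the noise levels of values and derivatives. For small tolerances the minimax complexity is of order
$$\frac{\Delta L\sigma_1^2}{\epsilon^4}+\frac{\Delta\sigma_0\sigma_1}{\epsilon\,\delta^2}.$$
Under mean-square smoothness the first term becomes $\Delta L\sigma_1/\epsilon^3$.

Under a standard constraint qualification, an SQP method using one sample per iteration attains this bound for equality, inequality and conic constraints. Without any constraint qualification, a second method attains it for Fritz John points, up to one logarithm. The lower bound given by the second term is new. It also shows that stochastic convex-composite minimization has complexity $\Theta(\epsilon^{-5})$.

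## 1. Setting

Consider
$$\min_{x\in X} f(x)\quad\text{subject to}\quad c(x)\in K,$$
where $X\subseteq\mathbb R^n$ and $K\subseteq\mathbb R^m$ are known nonempty closed convex sets. Let $F=(f,c)$ have Jacobian $J$, and let $J$ be $L$-Lipschitz on $X$. Unmarked norms are Euclidean or operator norms.

An *oracle call* at $x\in X$ draws a fresh seed $\xi$. It returns unbiased estimates $\hat F(x,\xi)$ and $\hat J(x,\xi)$ with
$$\mathbb E\|\hat F-F\|^2\le\sigma_0^2,\qquad \mathbb E\|\hat J-J\|_F^2\le\sigma_1^2 .$$
This is the bounded-variance model **(BV)**. In the mean-square smooth model **(MS)**, a call may evaluate two points with the same seed, and in addition
$$\mathbb E\|\hat J(x,\xi)-\hat J(x',\xi)\|_F^2\le L^2\|x-x'\|^2 .$$

Let $N_X,N_K$ denote normal cones and $P_K$ the projection onto $K$. Put
$$V(u)=\operatorname{dist}(u,K),\qquad \nu(u)=\frac{u-P_Ku}{V(u)}\ \ (u\notin K),\qquad r(x,y)=\operatorname{dist}\big(0,J(x)^\top y+N_X(x)\big).$$

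A point $x\in X$ is an **$(\epsilon,\delta)$-Fritz John point** if there are $u\in K$, $\lambda\in N_K(u)$ and $\tau\ge0$ with
$$\|c(x)-u\|\le\delta,\qquad r(x,(\tau,\lambda))\le\epsilon,\qquad \tau+\|\lambda\|=1 .$$
It is an **$(\epsilon,\delta)$-KKT point** if this holds with the last condition replaced by $\tau=1$. For equalities and inequalities, these conditions imply the complementarity bound $\sum_i|\lambda_ic_i(x)|\le\delta\|\lambda\|$.

Given a known convex 1-Lipschitz function $h$, a point $x\in X$ is **$(\epsilon,\delta)$-stationary** for $h\circ F$ if there are $z$ and $y\in\partial h(z)$ with $\|z-F(x)\|\le\delta$ and $r(x,y)\le\epsilon$.

We study three tasks. Each starts from a given $x_0\in X$ and must be solved with probability at least $3/4$.

- **FJ.** Find an $(\epsilon,\delta)$-Fritz John point. No constraint qualification is assumed. We assume $V(c(x_0))\le\delta/4$ and $f(x_0)-\inf_{X_\delta}f\le\Delta$, where $X_\delta=\{x\in X:V(c(x))\le\delta\}$.

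- **KKT.** Find an $(\epsilon,\delta)$-KKT point from a possibly infeasible start. We assume that, for some $G\ge\epsilon$ and $\kappa\ge2$, every infeasible $x\in X$ satisfies
$$\|\nabla f(x)\|\le G,\qquad \|c'(x)\|\le G,\qquad r\big(x,(0,\nu(c(x)))\big)\ge G/\kappa. \tag{CQ}$$
Here $\Delta$ bounds the initial gap of the merit function $f/(4\kappa)+V(c)$ on $X$. Condition (CQ) is the usual regularity condition for penalty methods (compare [7, 8]). It allows rank-deficient Jacobians.

- **COMP.** Find an $(\epsilon,\delta)$-stationary point of $h\circ F$, given $h(F(x_0))-\inf_X h\circ F\le\Delta$.

Throughout, we assume
$$\epsilon^2/L\le\delta\le\min\{\Delta,\ \sigma_1^2/L\}. \tag{1}$$
In particular $\epsilon\le\sigma_1$. For small $\epsilon$, this range contains both customary choices, $\delta=\epsilon$ and $\delta=\epsilon^2/L$.

## 2. Previous work and new results

Berahas, Curtis, Robinson and Zhou [1] analyzed stochastic SQP for exactly known equality constraints. They assume uniform linear independence of the constraint gradients (LICQ) and condition on good behavior of the merit parameter. With exact constraints, the unconstrained rates have since been attained in several settings [2, 3, 4, 6].

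With noisy constraints, the best total sample counts that I know of are as follows. The KKT rows have $\delta=\epsilon$.

| Problem | Model | Previous bound | This paper |
|---|---|---|---|
| KKT, inequalities allowed | BV | $\tilde O(\epsilon^{-6})$ [5, 6] | $\Theta(\epsilon^{-4})$ |
| KKT, inequalities allowed | MS | $\tilde O(\epsilon^{-5})$ [6, 7, 8] | $\Theta(\epsilon^{-3})$ |
| KKT, equalities only | MS | $O(\epsilon^{-3})$, with uniform LICQ and Lipschitz Hessians [9] | $\Theta(\epsilon^{-3})$, under (CQ) only |
| Composite, Moreau-envelope criterion | BV | $O(\epsilon^{-6})$ [10] | $\Theta(\epsilon^{-5})$ |
| Composite, Moreau-envelope criterion | MS | $O(\epsilon^{-5})$ [11] | $\Theta(\epsilon^{-5})$ |

The cited papers use varying forms of the regularity and sample-smoothness assumptions. The only applicable lower bounds that I know of are the unconstrained ones of Arjevani et al. [12]: $\Omega(\epsilon^{-4})$ in BV and $\Omega(\epsilon^{-3})$ in MS.

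Put $\Lambda=L\sigma_1^2/\epsilon^2$ in BV and $\Lambda=L\sigma_1/\epsilon$ in MS, so that $\Lambda\ge L$. Define
$$\mathcal N_1=\frac{\Delta\Lambda}{\epsilon^2},\qquad \mathcal N_2=\frac{\Delta\sigma_0\sigma_1}{\epsilon\delta^2},$$
and the auxiliary terms
$$\mathcal N_0=\frac{\sigma_0^2}{\delta^2}+\frac{\sigma_1^2}{\epsilon^2},\qquad \mathcal N_3=\frac{\Delta\sigma_1^2}{\epsilon^2\delta}.$$

**Theorem 1 (no constraint qualification).** Let $p\in(0,1)$. There is an algorithm that uses
$$O\Big((\mathcal N_0+\mathcal N_1+\mathcal N_2)\log\frac{2\Delta L}{\epsilon^2p}\Big)$$
calls and has the following guarantees with probability at least $1-p$.

(a) Under the assumptions of FJ, it returns an $(\epsilon,\delta)$-Fritz John point, and all its iterates lie in $X_\delta$.

(b) Let $x_0\in X$ be arbitrary, with $V(c(x_0))+\sup_{X_\delta}f-\inf_{X_\delta}f\le\Delta$. Then it returns either an $(\epsilon,\delta)$-Fritz John point or an approximate stationary point of the constraint violation. The latter means that $r(x,(0,\nu(u)))\le\epsilon$ for some $u\notin K$ with $\|u-c(x)\|\le\delta$.

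**Theorem 2 (one sample per iteration).** COMP can be solved with $O(\mathcal N_0+\mathcal N_1+\mathcal N_2+\mathcal N_3)$ calls, by a single-loop method that makes one call per iteration after initialization. The same method solves KKT with $O(\kappa^4)$ times as many calls.

Neither Theorem 1 nor the COMP result requires bounded functions, gradients or iterates. For FJ and KKT, objective values are not needed.

**Theorem 3 (lower bound).** There is a universal $c_0>0$ with the following property. Suppose that
$$\delta\le c_0\Delta,\qquad \epsilon\sigma_0\le c_0\Delta\sigma_1,\qquad\text{and, in MS,}\quad \sigma_1^2\le L\sigma_0. \tag{2}$$
Then every randomized algorithm for FJ, KKT or COMP needs $\Omega(\mathcal N_1+\mathcal N_2)$ calls in the worst case.

The new hard instances have uniformly bounded noise, and each sampled Jacobian is the derivative of the sampled function.

Under (1) and (2), direct substitution gives
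$$\mathcal N_0\le\mathcal N_1+\mathcal N_2,\qquad \mathcal N_3\le\max\{\mathcal N_1,\sqrt{\mathcal N_1\mathcal N_2}\}. \tag{3}$$
So the upper and lower bounds match.

**Main result.** *Under (1) and (2), the minimax complexity of COMP, and of KKT for fixed $\kappa$, is $\Theta(\mathcal N_1+\mathcal N_2)$. The same holds for FJ up to one logarithmic factor.*

For $\Phi=h\circ F$, let $x^+=\arg\min_{x'\in X}\{\Phi(x')+L\|x'-x\|^2\}$. The standard stationarity measure is the norm $2L\|x^+-x\|$ of the Moreau-envelope gradient. Up to constants it equals the prox-linear measure used in [10, 11]; see [20].

**Corollary 4.** Suppose (1) and (2) hold with $\delta=\epsilon^2/L$. The minimax complexity of finding $x$ with $2L\|x^+-x\|\le\epsilon$ is
$$\Theta\big(\mathcal N_1+\Delta L^2\sigma_0\sigma_1\,\epsilon^{-5}\big).$$

### Ideas and credit

An SQP step lowers a nonsmooth merit function by about $\epsilon^2/L$. The usual analysis therefore needs constraint values of that accuracy at every step. We instead evaluate the merit function at a tracked vector $z$, which is advanced by the linearization and corrected only slowly. Accuracy $\delta$ then suffices. The term $\mathcal N_2$ is the cost of keeping this accuracy along a path of length $\Delta/\epsilon$.

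The proofs use several known ideas:

- prox-linear steps [20];
- two-phase target following [13], and Fritz John points as the goal without a constraint qualification [14];
- recursive gradient estimators [15, 16] and linearized tracking of inner functions [17];
- the median trick [18];
- chain constructions for lower bounds [12, 19].

Below, $C$ denotes universal constants. Auxiliary symbols are local to each section.

## 3. Proof of Theorem 1

### 3.1 The method

Set
$$e=\epsilon/8,\qquad \eta=e/L,\qquad q=e\eta=L\eta^2,\qquad B=\lfloor\delta/(8q)\rfloor,\qquad \theta=Bq .$$
By (1), $B\ge8$ and $\delta/16\le\theta\le\delta/8$.

The method runs in phases. A phase starts at a point $w$, initially $x_0$, with an estimate $\tilde c$ of $c(w)$. It uses the merit function
$$h(t,u)=\begin{cases}\max\{t,V(u)\}&\text{if }V(\tilde c)\le6\theta\quad\text{(optimality phase)},\\ V(u)&\text{otherwise}\quad\text{(restoration phase)}.\end{cases}$$
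Set $x=w$, $z=(6\theta,\tilde c)$ and $H=h(z)$. Then $H\ge6\theta$, with equality in an optimality phase. Repeat the following steps.

1. Obtain an estimate $A$ of $J(x)$, and compute
$$d=\arg\min\{h(z+Ad)+3L\|d\|^2:\ x+d\in X\}.$$
2. Let $s=d$ if $\|d\|\le\eta$, and $s=\eta d/\|d\|$ otherwise. Update $x\leftarrow x+s$ and $z\leftarrow z+As$.
3. If $h(z)\le H-6\theta$, the phase is *complete*, and a new phase starts at $x$. Otherwise, if $\|d\|\le\eta$, stop and return $x$.

Strong convexity of the subproblem gives $h(z+Ad)\le h(z)-6L\|d\|^2$. By convexity, $h(z)$ never increases within a phase, and it drops by at least $6q$ whenever $\|d\|>\eta$. Thus every phase has at most $B$ steps, however inaccurate the estimates are. We allow at most $P=\lfloor\Delta/(3\theta)\rfloor+1$ phases.

**Lemma 5.** If all estimates satisfy $\|\tilde c-c(w)\|\le\theta$ and $\|A-J(x)\|\le e/2$, then conclusions (a) and (b) hold.

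*Proof.* Each step adds at most $e\eta/2+L\eta^2/2=q$ to the error in $z$. Hence, throughout a phase,
$$\big\|z-\big(f(x)-f(w)+6\theta,\ c(x)\big)\big\|\le2\theta. \tag{4}$$

By (4), a complete restoration phase lowers $V(c(x))$ by at least $3\theta$.

During an optimality phase, $V(c(x))\le8\theta\le\delta$. If the phase completes, then $h(z)\le0$. So $f$ has dropped by at least $4\theta$, and $V(c(x))\le2\theta$. The next phase is therefore again an optimality phase. In case (a) the first phase is also one, because $V(c(x_0))\le4\theta$.

It follows that at most $\Delta/(3\theta)$ phases complete, so the method stops in step 3.

At that moment $s=d$, and the updated $z=(t,u)$ has $h(z)>0$. Optimality of $d$ gives $y\in\partial h(z)$ with $0\in A^\top y+6Ld+N_X(x)$. Since $\|y\|\le1$,
$$r(x,y)\le6L\eta+e/2+L\eta<\epsilon .$$

In a restoration phase, $u\notin K$ and $y=(0,\nu(u))$. With (4), this is the second outcome in (b).

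In an optimality phase, $y=(\tau,(1-\tau)v)$ with $\tau\in[0,1]$ and $v\in\partial V(u)$. If $\tau<1$, then $V(u)=h(z)>0$, so $v=\nu(u)$. In every case, $\lambda=(1-\tau)v$ lies in $N_K(P_Ku)$ and $\tau+\|\lambda\|=1$. Finally, $\|c(x)-P_Ku\|\le2\theta+6\theta\le\delta$. ∎

### 3.2 Estimation along an adaptive path

The variance of a vector estimate means its expected squared error.

**Lemma 6.** Let $v_1,\dots,v_P$ be vectors in a Euclidean space, each of which may depend on all earlier observations. Let $a\ge0$, $b>0$, and let $k_0\ge1$ be an integer. Suppose that for every $k\ge k_0$, using $k$ fresh calls, we can form either of the following conditionally unbiased estimates:

- an estimate of $v_i$ with variance at most $a^2/k$;
- an estimate of $v_i-v_{i-1}$ with variance at most $b^2/k$.

Then, for any $\theta>0$, we can estimate all the $v_i$ online to accuracy $\theta$, with probability at least $1-p$, using
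$$O\big((Pk_0+a^2/\theta^2+Pab/\theta^2)\log(2P/p)\big)$$
calls. If $b=a$, the difference estimates are not needed.

*Proof.* The case $a=0$ is trivial. Otherwise, divide the indices into epochs of length $\lceil a/b\rceil$.

A *tracker* starts each epoch with a direct estimate using $k_0+\lceil288a^2/\theta^2\rceil$ calls. It then adds difference estimates, each using $k_0+\lceil288ab/\theta^2\rceil$ calls. Its total cost is $O(Pk_0+a^2/\theta^2+Pab/\theta^2)$. Within an epoch its error is a martingale. The conditional variances have deterministic bounds whose sum is at most $W=\theta^2/144$.

Run $Q=\lceil\log_2(2P/p)\rceil$ trackers with separate samples, and let $E_i^l$ be the error of tracker $l$ at index $i$. The trackers are dependent, because they influence the path. However, their increments at each index are conditionally independent.

Let $W_i$ be the sum of the variance bounds remaining in the epoch after index $i$. For any set $S$ of trackers, conditional independence shows that
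$$\prod_{l\in S}\big(\|E_i^l\|^2+W_i\big)$$
is a supermartingale within the epoch, with expectation at most $W^{|S|}$. By Markov's inequality, the probability that every tracker in $S$ has error above $\theta/3$ at index $i$ is at most $16^{-|S|}$.

Hence the probability that at least half of the trackers have such an error is at most $2^Q16^{-Q/2}\le p/P$. Outside this event, some tracker lies within $2\theta/3$ of more than half of the trackers. Any such tracker has error at most $\theta$, and we output one. A union bound over $i$ finishes the proof. ∎

We apply Lemma 6 twice, each time with failure probability $p/2$.

**Jacobians.** There are at most $PB=O(\Delta L/\epsilon^2)$ iterates, and consecutive ones are at most $\eta$ apart. Use the Frobenius norm, accuracy $e/2$, $k_0=1$ and $a=\sigma_1$. Take $b=a$ in BV. In MS, differences with a common seed give $b=L\eta=e$. Apart from the logarithm, the cost is $O(\mathcal N_0+\mathcal N_1)$.

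**Constraint values.** These are needed only at the starting points $w_i$ of the $P=O(\Delta/\delta)$ phases. The displacement $s=w_i-w_{i-1}$ has norm at most $\ell=B\eta=\theta/e$. Draw $U_j$ independently and uniformly from $[(j-1)/k,j/k]$, and form
$$\frac1k\sum_{j=1}^k\hat J(w_{i-1}+U_js,\xi_j)\,s .$$
The constraint components of this vector are unbiased for $c(w_i)-c(w_{i-1})$.

Each summand has variance at most $\sigma_1^2\ell^2+(L\ell^2/k)^2$. For $k\ge B$ we have $L\ell/k\le e\le\sigma_1$. So Lemma 6 applies with $k_0=B$, $a=\sigma_0$ and $b=\sqrt2\,\sigma_1\theta/e$. Apart from the logarithm, the cost is
$$O\Big(PB+\frac{\sigma_0^2}{\theta^2}+\frac{P\sigma_0\sigma_1}{e\theta}\Big)=O(\mathcal N_0+\mathcal N_1+\mathcal N_2).$$

Together with Lemma 5, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 The method

Let $h_\delta(z)=\min_{z'}\{h(z')+\|z-z'\|^2/(2\delta)\}$. This function is convex and 1-Lipschitz, and its gradient is $1/\delta$-Lipschitz. Also $h-\delta/2\le h_\delta\le h$, and $y=\nabla h_\delta(z)$ belongs to $\partial h(z-\delta y)$.

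Set
$$\frac1\gamma=8\Big(\Lambda+\frac{\sigma_1^2}{\delta}+\frac{\sigma_0\sigma_1\epsilon}{\delta^2}\Big),\qquad \alpha=\min\Big\{\frac{\delta^2}{\sigma_0^2},\frac{\gamma\epsilon^2}{\delta}\Big\},\qquad \beta=\frac{\epsilon^2}{\sigma_1^2},\qquad T=\Big\lceil\frac{\Delta}{\gamma\epsilon^2}\Big\rceil .$$
By (1), $\gamma\epsilon^2\le\delta/8$ and $\alpha,\beta\le1$. Moreover, $T=O(\mathcal N_1+\mathcal N_2+\mathcal N_3)$.

Average $O(\mathcal N_0)$ calls at $x_0$ to get $z_0$ and $A_0$ with $\mathbb E\|z_0-F(x_0)\|^2\le\delta^2$ and $\mathbb E\|A_0-J(x_0)\|_F^2\le\epsilon^2$. For $k=0,\dots,T-1$, compute
$$d_k=\arg\min\Big\{h_\delta(z_k+A_kd)+\frac{\|d\|^2}{2\gamma}:\ x_k+d\in X\Big\},\qquad x_{k+1}=x_k+d_k .$$
Then make one call, with seed $\xi$, and update
$$z_{k+1}=(1-\alpha)\big(z_k+\hat J(x_{k+1},\xi)d_k\big)+\alpha\hat F(x_{k+1},\xi),$$
$$A_{k+1}=\begin{cases}(1-\beta)A_k+\beta\hat J(x_{k+1},\xi)&\text{in BV},\\ \hat J(x_{k+1},\xi)+(1-\beta)\big(A_k-\hat J(x_k,\xi)\big)&\text{in MS}.\end{cases}$$
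Return $x_{k+1}$ for a uniformly random $k\in\{0,\dots,T-1\}$. When $h$ is an exact penalty, the step is a regularized elastic SQP step.

### 4.2 Analysis for COMP

Strong convexity gives
$$h_\delta(z_k+A_kd_k)\le h_\delta(z_k)-\|d_k\|^2/\gamma. \tag{5}$$
In particular $\|d_k\|\le\gamma\|A_k\|$, so by induction all expectations below are finite.

Let $\mathbb E_k$ condition on everything before the call in iteration $k$. Write $\operatorname{av}(Y_k)=T^{-1}\sum_{k<T}\mathbb EY_k$. Define $e_k=z_k-F(x_k)$, $E_k=A_k-J(x_k)$ and
$$S^2=\operatorname{av}\|d_k\|^2,\qquad \bar E^2=\operatorname{av}\|E_k\|^2,\qquad \bar e=\operatorname{av}\|e_k\| .$$

**Tracking errors.** Consider a recursion $Y_{k+1}=(1-a)Y_k+m_k+b_k$ with $0<a\le1$ and $\mathbb E_km_k=0$. Unroll it, and use orthogonality of the $m_k$ and Young's convolution inequality for the $b_k$. For $j=1,2$ this gives
$$(\operatorname{av}\|Y_k\|^j)^{1/j}\le(\mathbb E\|Y_0\|^2)^{1/2}+\frac{(\operatorname{av}\|m_k\|_F^2)^{1/2}}{\sqrt a}+\frac{(\operatorname{av}\|b_k\|^j)^{1/j}}{a}. \tag{6}$$

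Apply (6) to $E_k$ with $a=\beta$, and write $\zeta=\hat J-J$.

- In BV, $m_k=\beta\zeta(x_{k+1})$ and $\|b_k\|\le L\|d_k\|$.
- In MS, $b_k=0$ and $m_k=\beta\zeta(x_{k+1})+(1-\beta)(\zeta(x_{k+1})-\zeta(x_k))$. Its root mean square is at most $\beta\sigma_1+LS$.

In both models,
$$\bar E\le2\epsilon+\Lambda S. \tag{7}$$

The value errors satisfy $e_{k+1}=(1-\alpha)(e_k+b_k)+m_k$, where from now on
$$b_k=F(x_k)+J(x_{k+1})d_k-F(x_{k+1}),\qquad m_k=(1-\alpha)\zeta(x_{k+1})d_k+\alpha(\hat F-F)(x_{k+1}).$$
We have $\|b_k\|\le L\|d_k\|^2/2$. Since $\sqrt\alpha\,\sigma_0\le\delta$,
$$\bar m:=(\operatorname{av}\|m_k\|^2)^{1/2}\le\sigma_1S+\sqrt\alpha\,\delta .$$
Hence (6) gives
$$\bar e\le2\delta+\frac{\sigma_1S}{\sqrt\alpha}+\frac{LS^2}{2\alpha}. \tag{8}$$
Unrolling up to time $T$ also gives
$$\mathbb E\|e_T\|\le\delta+\sqrt T\,\bar m+\frac{TLS^2}{2}\le\frac{3\delta}{2}+\frac{T\bar m^2}{2\delta}+\frac{TLS^2}{2}. \tag{9}$$

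**Descent.** We can write
$$z_{k+1}=z_k+J(x_{k+1})d_k-\alpha(e_k+b_k)+m_k .$$
Use smoothness of $h_\delta$ for the centered term $m_k$, Lipschitz continuity for the other errors, and then (5). This yields
$$\mathbb E_kh_\delta(z_{k+1})\le h_\delta(z_k)-\frac{\|d_k\|^2}{\gamma}+\|E_k\|\|d_k\|+\frac32L\|d_k\|^2+\alpha\|e_k\|+\frac{\mathbb E_k\|m_k\|^2}{2\delta}.$$
Also $\mathbb E[h_\delta(z_0)-h_\delta(z_T)]\le\Delta+3\delta/2+\mathbb E\|e_T\|$. Sum over $k$, and use (9), $\delta\le\Delta$ and the choice of $T$:
$$\frac{S^2}{\gamma}\le4\gamma\epsilon^2+\bar ES+2LS^2+\alpha\bar e+\frac{\bar m^2}{\delta}.$$

By (8), $\alpha\bar e\le3\alpha\delta+\sigma_1^2S^2/\delta+LS^2$. Furthermore, $\bar m^2/\delta\le2\sigma_1^2S^2/\delta+2\alpha\delta$ and $\alpha\delta\le\gamma\epsilon^2$. With (7), we obtain
$$\frac{S^2}{\gamma}\le9\gamma\epsilon^2+2\epsilon S+\Big(4\Lambda+\frac{3\sigma_1^2}{\delta}\Big)S^2\le9\gamma\epsilon^2+2\epsilon S+\frac{S^2}{2\gamma}.$$
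Therefore $S\le7\gamma\epsilon$, and (7) gives $\bar E\le3\epsilon$.

For either value of $\alpha$, the choice of $\gamma$ ensures $\gamma^2\epsilon^2\sigma_1^2\le\alpha\delta^2/8$. Thus $S^2/\alpha\le7\delta^2/\sigma_1^2$. Since $L\delta\le\sigma_1^2$, (8) gives $\bar e\le9\delta$.

**Output.** For the random index $k$, put $y=\nabla h_\delta(z_k+A_kd_k)$ and $z=z_k+A_kd_k-\delta y$. Then $y\in\partial h(z)$ and $0\in A_k^\top y+d_k/\gamma+N_X(x_{k+1})$. Consequently,
$$\mathbb E\,r(x_{k+1},y)\le S/\gamma+\bar E+LS\le11\epsilon,$$
$$\mathbb E\|z-F(x_{k+1})\|\le\delta+\bar e+\bar ES+LS^2/2\le14\delta .$$
Run the method with tolerances $(\epsilon/112,\delta/112)$, which also satisfy (1). By Markov's inequality, it solves COMP.

### 4.3 KKT points

Let $\tau=1/(4\kappa)$ and $h(t,u)=(\tau t+V(u))/2$. Solve COMP with $\epsilon'=\epsilon/(8\kappa)$ and $\delta'=\delta/(9\kappa)$. These tolerances satisfy (1), and the cost grows by a factor $O(\kappa^4)$.

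On success there are $u$ and $v\in\partial V(u)\subseteq N_K(P_Ku)$ with
$$\|u-c(x)\|\le\delta',\qquad r(x,(\tau,v))\le\tau\epsilon .$$

Suppose that $V(c(x))>8\kappa\delta'$. Then $u\notin K$ and $v=\nu(u)$. Since $I-P_K$ is nonexpansive,
$$\|v-\nu(c(x))\|\le\frac{2\delta'}{V(c(x))}\le\frac1{4\kappa}.$$
Now (CQ) gives $G/\kappa\le\tau\epsilon+\tau G+G/(4\kappa)\le3G/(4\kappa)$, a contradiction.

Hence $\|c(x)-P_Ku\|\le V(c(x))+\delta'\le\delta$. So $x$ is an $(\epsilon,\delta)$-KKT point with multiplier $v/\tau$, whose norm is at most $4\kappa$. ∎

## 5. Proof of Theorem 3

The bound $\Omega(\mathcal N_1)$ is the unconstrained result [12, Theorem 3]. For $\epsilon^2\le c_0L\Delta$, it gives $L$-smooth instances with gap at most $\Delta$ and exact function values on which every randomized algorithm needs $\Omega(\mathcal N_1)$ calls, in either model. That theorem is stated for the expected gradient norm. Its proof establishes the form used here: with fewer calls, the output has $\|\nabla f\|\ge2\epsilon$ with probability at least $1/2$. Taking $K=\mathbb R^m$, or $h(t,u)=t$, transfers this bound to all three tasks.

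Let $C_2$ be a large universal constant. If $\epsilon\sigma_0<C_2\delta\sigma_1$, then $\mathcal N_2\le C_2\mathcal N_3$, and (3) gives $\mathcal N_2=O(\mathcal N_1)$. It therefore suffices to prove the bound $\Omega(\mathcal N_2)$ when
$$\epsilon\sigma_0\ge C_2\,\delta\sigma_1. \tag{10}$$

Our instance has $T$ blocks of variables. In each block, the objective has a long valley in a hidden direction, and this valley cannot be seen from outside a cone. Descending one valley slightly shifts the constraints of the next block. This shift is the only clue to the next direction, and noise masks it.

### 5.1 The construction

Let $x=(x_1,\dots,x_T)$ with $x_j\in\mathbb R^{2D}$. Draw independent uniform sign vectors $\varsigma_j\in\{\pm1\}^D$. Define the nonnegative unit vectors
$$a_j=\frac{(\mathbf 1+\varsigma_j,\ \mathbf 1-\varsigma_j)}{2\sqrt D}.$$

Let $M=601$, and let $R\ge M$ be large. Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Let
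$$\phi(s)=\int_0^s\big(\min\{t,\,1,\,2R+1-t\}\big)_+\,dt .$$
Then $0\le\phi\le2R$, $0\le\phi'\le1$, and $\phi'=1$ on $[1,2R]$. Both $\phi$ and $\phi'$ vanish on $(-\infty,0]$.

With $\Gamma_0=1$, define for $j=1,\dots,T$
$$\omega_j=\sqrt{1+\|x_j\|^2},\qquad s_j=\langle a_j,x_j\rangle-\tfrac34\omega_j,\qquad \Gamma_j=\psi(s_j/R)^2,\qquad w_j=\Gamma_{j-1}\prod_{k=j}^T(1-\Gamma_k).$$
The unscaled problem is to minimize $g$ subject to $\mathsf c\le0$, with $X$ the whole space, where
$$g(x)=\sum_{j=1}^T\big(\omega_j-8\phi(s_j)\big),\qquad \mathsf c(x)=b(x)-x,\qquad b(x)=M(w_1a_1,\dots,w_Ta_T).$$
For COMP we use $h(t,v)=(t+5000\|v_+\|)/5001$.

The starting point $x^0=(Ma_1,0,\dots,0)$ satisfies $\mathsf c(x^0)=0$. The initial gaps of $g$ and of $h(g,\mathsf c)$ are at most $M+16RT\le17RT$.

The gradient of $g$ in block $j$ is
$$\nabla_jg=\big(1+6\phi'(s_j)\big)\frac{x_j}{\omega_j}-8\phi'(s_j)a_j. \tag{11}$$
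Thus $\|\nabla_jg\|\le15$. Since $g$ is block separable, $\nabla g$ is $C$-Lipschitz.

**Lemma 7.** The map $w=(w_1,\dots,w_T)$ satisfies $\|w\|\le1$ and $\|w'\|_F\le C/R$. Its Jacobian $w'$ is $C/R^2$-Lipschitz in the Frobenius norm. The constants do not depend on $T$ or $D$.

*Proof.* We have $\|\nabla s_j\|\le2$ and $\|\nabla^2s_j\|\le1/\omega_j$. On the support of $\Gamma_j$, $\omega_j\ge s_j\ge R$. Hence
$$\|\nabla\Gamma_j\|^2\le C\Gamma_j/R^2,\qquad \|\nabla^2\Gamma_j\|\le C/R^2 .$$

Toss independent coins $0,\dots,T$ with head probabilities $\Gamma_k$. Then $w_j$ is the probability that the last head is coin $j-1$, so $\|w\|\le1$. For $1\le k<l$, put
$$Q_k=\prod_{i>k}(1-\Gamma_i),\qquad Q_{kl}=\prod_{i>k,\ i\ne l}(1-\Gamma_i),$$
with $Q_T=1$. Considering the last head and the last two heads gives
$$\sum_k\Gamma_kQ_k\le1,\qquad \sum_{k<l}\Gamma_k\Gamma_lQ_{kl}\le1 .$$

Write $\partial_k=\partial/\partial\Gamma_k$. Then $\partial_kw=Q_kU_k$, where $\|U_k\|\le2$ and $U_k$ depends only on $\Gamma_1,\dots,\Gamma_{k-1}$. So $\partial_k^2w=0$, and $\|\partial_k\partial_lw\|\le2Q_{kl}$ for $k<l$.

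The gradients $\nabla\Gamma_k$ lie in different blocks. Therefore
$$\|w'\|_F^2=\sum_k\|\partial_kw\|^2\|\nabla\Gamma_k\|^2\le C/R^2 .$$
Similarly, the derivative of $w'$ in a unit direction $d$ has squared Frobenius norm at most
$$2\sum_k\|\partial_kw\|^2\|\nabla^2\Gamma_k\|^2\|d_k\|^2+2\sum_{k\ne l}\|\partial_k\partial_lw\|^2\|\nabla\Gamma_k\|^2\|\nabla\Gamma_l\|^2\le C/R^4 .\qquad∎$$

From now on, $R$ exceeds a universal constant large enough that $\|b'\|\le10^{-5}$.

### 5.2 There is no solution before the last valley

**Lemma 8.** If $s_T(x)\le R$, then $x$ is neither a $(10^{-5},1)$-Fritz John point nor a $(10^{-5},1)$-stationary point of $h(g,\mathsf c)$.

*Proof.* Suppose otherwise. Either definition supplies a vector $v$ and multipliers $\tau\ge0$, $\lambda\ge0$ with $\|v-\mathsf c(x)\|\le1$ and $\|\lambda\|\le1$. Moreover, $v\ge0$ on the support $I$ of $\lambda$. Since $\|b'\|\le10^{-5}$,
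$$\rho:=\|\tau\nabla g-\lambda\|\le2\cdot10^{-5}.$$

*Claim 1: $\|\lambda\|\le\rho+4214\,\tau$.*

On $I$ we have $x=b-\mathsf c\le b+v-\mathsf c$, so $\|(x_I)_+\|\le M+1$. By (11), $\nabla g\le7x_+$ coordinatewise. Hence
$$\|\lambda\|^2\le\rho\|\lambda\|+\tau\langle\lambda,\nabla g\rangle\le\big(\rho+7(M+1)\tau\big)\|\lambda\| .$$

*Claim 2: if $v\le0$, then $\tau\le3\rho$.*

If some $s_j$ lies in $[1,2R]$, then (11) gives $\langle a_j,\nabla_jg\rangle\le-1$. As $\langle a_j,\lambda_j\rangle\ge0$, we get $\rho\ge\tau$.

Otherwise each $s_j$ is below 1 or above $2R$, and $s_T<1$. Let $j$ be the least index such that $s_j,\dots,s_T$ are all below 1. Then $w_j=1$ and $\mathsf c_j=Ma_j-x_j$.

Put $t=\langle a_j,x_j\rangle$ and $x^\perp=x_j-ta_j$. Since $v\le0$ and $a_j\ge0$, we have $\omega_j\ge t\ge M-1=600$. Since $s_j<1$, we have $t\le0.8\,\omega_j$. Therefore
$$\|x^\perp\|=(\omega_j^2-1-t^2)^{1/2}\ge\omega_j/2\ge300 .$$
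By (11), $\langle x^\perp,\nabla_jg\rangle\ge\|x^\perp\|/2$.

Next, $x^\perp=-\mathsf c_j+(M-t)a_j$ and $\langle v_j,\lambda_j\rangle=0$. Hence
$$\langle x^\perp,\lambda_j\rangle=\langle v_j-\mathsf c_j,\lambda_j\rangle+(M-t)\langle a_j,\lambda_j\rangle\le2\|\lambda_j\|\le2(\rho+15\tau).$$
Testing $\tau\nabla_jg-\lambda_j$ against $x^\perp/\|x^\perp\|$ gives $\rho\ge\tau/2-(\rho+15\tau)/150$. This proves Claim 2.

For a Fritz John point, $v\le0$. The two claims give $1=\tau+\|\lambda\|\le12646\rho<1$, a contradiction.

For a stationary point of $h(g,\mathsf c)$, we have $\tau=1/5001>3\rho$. Claim 2 forces $v_+\ne0$. Then $\|\lambda\|=5000\tau$, which contradicts Claim 1. ∎

### 5.3 Each valley takes many calls to find

Let $0<\mu\le1/20$. At each call, the oracle draws $\xi_j\in\{\pm1\}^D$ for $j=1,\dots,T$. Given the $\varsigma_j$, all entries are independent, with $\mathbb E\xi_j=\mu\varsigma_j$. Put
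$$\hat a_j=\frac{(\mathbf 1+\xi_j/\mu,\ \mathbf 1-\xi_j/\mu)}{2\sqrt D},\qquad \hat{\mathsf c}(x)=M\big(w_1(x)\hat a_1,\dots,w_T(x)\hat a_T\big)-x .$$
The oracle returns the values and derivatives of $g$ and $\hat{\mathsf c}$ at up to two points. It is unbiased, and $\|\hat a_j\|\le1/\mu$.

**Lemma 9.** Let $T\ge2$, $k=\lfloor1/(400\mu^2)\rfloor$ and $D\ge CT^2k$. If an algorithm makes at most $(T-1)k$ calls, then its output has $s_T\le0$ with probability at least $1/2$.

*Proof.* Divide the calls into groups $1,\dots,T-1$ of size $k$. Treat the output as an extra query in the last group.

Define a *truncated oracle* that, during group $i$, replaces the functions $\phi(s_j)$ and $\Gamma_j$ by zero for all $j>i$. It agrees with the true oracle at every point where $s_j\le0$ for all $j>i$. Couple the two oracles by using the same seeds. It then suffices to show that, against the truncated oracle, all queries have this property with probability at least $1/2$.

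Fix a query $x$ in group $i$ and a block $j>i$. The starting point reveals only $a_1$, and in any group $i'$ the truncated $w_j$ vanishes identically for $j>i'+1$. So $x$ depends on $\varsigma_j$ only through a fixed set of at most $k$ samples $\xi_j$.

Condition on these samples, on the algorithm's randomness, and on the signs and samples of all other blocks. This fixes $x$. The entries of $\varsigma_j$ are then independent, with means
$$m_l=\tanh(S_l\operatorname{artanh}\mu),$$
where $S_l$ is the sum of the $l$-th entries of the samples.

Unconditionally, the $m_l$ are independent and identically distributed, and
$$\mathbb Em_l^2\le4\mu^2(k+k^2\mu^2)\le0.02 .$$
By Chebyshev's inequality, $D^{-1}\sum_lm_l^2\le0.04$ except with probability $C/D$. When this holds, the conditional mean of $a_j$ has squared norm
$$\tfrac12\Big(1+D^{-1}\sum_lm_l^2\Big)\le0.52<0.73^2 .$$

The conditional variance of $\langle a_j,x_j\rangle$ is at most $\|x_j\|^2/D$. The event $s_j>0$ requires $\langle a_j,x_j\rangle>0.75\|x_j\|$. A second use of Chebyshev's inequality gives $\mathbb P(s_j(x)>0)\le C/D$.

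A union bound over at most $2Tk$ points and $T$ blocks completes the proof. ∎

### 5.4 Scaling

For a large universal constant $C_1\ge10^6$, set
$$\bar\delta=C_1\delta,\qquad \ell=\frac{\bar\delta}{10^6\epsilon},\qquad R=\frac{C_1\sigma_0}{\sigma_1\ell},\qquad \mu=\frac{2M\bar\delta}{\sigma_0},\qquad T=\Big\lfloor\frac{\Delta}{17\bar\delta R}\Big\rfloor .$$
Let $F(x)=\bar\delta\,(g,\mathsf c)(x/\ell)$. Scale the oracle in the same way, and start at $\ell x^0$. The initial gap is at most $\Delta$.

We have $R=10^6\epsilon\sigma_0/(\delta\sigma_1)$. By (10) and $\epsilon\le\sigma_1$, we get $R\ge C_2$ and $\sigma_0\ge C_2\delta$. Choosing $C_2$ after $C_1$ therefore makes $R$ large enough and $\mu\le1/20$.

By Lemma 7 and (1), the following bounds hold for every seed when $C_1$ is large:

- $\|\hat F-F\|\le2M\bar\delta/\mu=\sigma_0$.
- $\|\hat J-J\|_F\le C\sigma_0/(R\ell)\le\sigma_1$.
- $J$ has Lipschitz constant at most $C\bar\delta/\ell^2\le L/2$.
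- $\hat J(\cdot,\xi)$ has Frobenius Lipschitz constant at most $L/2+C\sigma_0/(R\ell)^2$. This is at most $L$ when $\sigma_1^2\le L\sigma_0$, as assumed in MS.

So the instance is admissible. By (2), $T\ge2$ if $c_0$ is small, and $T$ has order $\Delta\sigma_1/(\epsilon\sigma_0)$. The number $k$ in Lemma 9 has order $\sigma_0^2/\delta^2$. Therefore
$$(T-1)k=\Omega\Big(\frac{\Delta\sigma_0\sigma_1}{\epsilon\delta^2}\Big).$$

By Lemmas 8 and 9, an algorithm making at most $(T-1)k$ calls fails with probability at least $1/2$, even at tolerances $(10\epsilon,\delta)$. This proves Theorem 3 for FJ and COMP.

**The KKT task.** The Jacobian of our instance is bounded. Choose $G\ge\max\{2\epsilon,\sup\|J\|\}$, uniformly over the sign vectors, and consider
$$\min_{x,t}\ Gt\quad\text{subject to}\quad (F(x),Gt)\in\operatorname{epi}h .$$
Start with $Gt=h(F(\ell x^0))$, a number that does not depend on the signs. The added components are linear and exact, so $L,\sigma_0,\sigma_1$ are unchanged.

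Every normal to $\operatorname{epi}h$ at $(z,s)$ has the form $\vartheta(y,-1)$, with $\vartheta\ge0$ and $y\in\partial h(z)$. A unit normal has $\vartheta\ge1/\sqrt2$, so (CQ) holds for every $\kappa\ge2$.

With $\tau=1/(4\kappa)$, the merit function is at least
$$\tau Gt+\big(h(F(x))-Gt\big)_+/\sqrt2\ \ge\ \tau h(F(x)).$$
Its initial gap is thus at most $\Delta$.

At an $(\epsilon,\delta)$-KKT point, $G|1-\vartheta|\le\epsilon$ and $\vartheta\|J(x)^\top y\|\le\epsilon$. Hence $\vartheta\ge1/2$, and $x$ is $(2\epsilon,\delta)$-stationary for $h\circ F$. The lower bound for COMP applies. ∎

## 6. Proof of Corollary 4

*Upper bound.* Let $x$ be $(\epsilon,\epsilon^2/L)$-stationary, and put $t=\|x^+-x\|$. Convexity of $h$ and smoothness of $F$ give
$$\Phi(x^+)\ge h(z)+\langle y,F(x^+)-z\rangle\ge\Phi(x)-2\epsilon^2/L-\epsilon t-Lt^2/2 .$$
On the other hand, $\Phi(x^+)+Lt^2\le\Phi(x)$. Together these give $2Lt\le8\epsilon$. Now apply Theorem 2 with tolerances $(\epsilon/8,\epsilon^2/(64L))$, and use (3).

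*Lower bound.* If $2L\|x^+-x\|\le\epsilon$, then the optimality condition for $x^+$ shows that $x^+$ is $(\epsilon,0)$-stationary.

For smooth unconstrained problems this implies $\|\nabla f(x)\|\le3\epsilon/2$, so the bound $\Omega(\mathcal N_1)$ applies.

In the instance of Section 5, $\ell\ge\epsilon/L$, so $\|x^+-x\|\le\ell/2$. If $s_T(x/\ell)\le0$, then $s_T(x^+/\ell)\le1$, contradicting Lemma 8. Lemma 9 therefore gives $\Omega(\mathcal N_2)$ under (10). When (10) fails, $\mathcal N_2=O(\mathcal N_1)$ as before. ∎

## 7. Scope

The bounds count oracle calls. The algorithms use the problem constants and solve their convex subproblems exactly. The hard instances have polynomially many variables and constraints, and the one for KKT uses a conic constraint. Narrower classes, such as problems with a fixed number of constraints, may have smaller complexity. I have not determined whether the logarithm in Theorem 1 is necessary, or the complexity for $\delta<\epsilon^2/L$.
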